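# A 5/4-approximation for the Fibonacci dimension of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fibonacci dimension of a partial cube is the least f such that the graph embeds isometrically in the Fibonacci cube Γ_f. Cabello, Eppstein and Klavžar gave a 3/2-approximation algorithm for it. We give a 5/4-approximation with the same running time, based on a sharp inequality between the Fibonacci dimension and the crossing graph. No estimate that depends only on the crossing graph has a better ratio. We also raise the inapproximability bound from 1 + 5/2634 to 1 + 5/1028, and give a polynomial-time approximation scheme for all median graphs.

## 1. Introduction

The Fibonacci cube Γ_f is the subgraph of the hypercube Q_f induced by the strings with no two consecutive ones. A graph G embeds isometrically in some Γ_f exactly when it is a *partial cube*, that is, an isometric subgraph of a hypercube. The least such f is the *Fibonacci dimension* fdim(G).

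Throughout, G is a partial cube with n ≥ 2 vertices. It is given with an isometric embedding in Q_k, where k = idim(G) is as small as possible. We call the k coordinates *classes*. Each class splits V(G) into two nonempty *semicubes*. Two classes *cross* if each semicube of one meets each semicube of the other, and this relation defines the *crossing graph*. We use the following notation:

- Y is the complement of the crossing graph.
- q is the least number of vertex-disjoint paths covering Y. A single vertex counts as a path.
- ω is the largest number of pairwise crossing classes.

### Previous results

Cabello, Eppstein and Klavžar [6] introduced the Fibonacci dimension and proved the following.

1. It can be approximated within 3/2 in O(k²n) time.
2. It is NP-hard to approximate within any constant below 741/740.
3. It admits a polynomial-time approximation scheme on simplex graphs, a subclass of median graphs.
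4. It is at most k + ldim(G) − 1, where ldim(G) is the least ℓ such that G embeds isometrically in ℤ^ℓ.

Their hardness proof transfers any inapproximability constant for (1,2)-TSP. It therefore gives 535/534 by Karpinski and Schmied [10], and 2639/2634 by the recent work of Liu, Spalding-Jamieson and Zheng [11]. Later work determines the Fibonacci dimension of particular families; see, for example, [2]. I know of no earlier improvement of items 1, 3 or 4.

### New results

**Theorem 1.** In O(k²n) time one can compute an isometric embedding of G in Γ_f with

$$f\;\le\;\frac{5k+3q}{4}-1\;\le\;\frac{3\,\mathrm{fdim}(G)+2k-1}{4}\;<\;\frac54\,\mathrm{fdim}(G).$$

**Theorem 2.** For every r ≥ 1 there are two partial cubes with the same crossing graph, with k = 4r+1 and q = 1, whose Fibonacci dimensions are 4r+1 and 5r+1.

Thus both inequalities in

$$k+q-1\;\le\;\mathrm{fdim}(G)\;\le\;\frac{5k+3q}{4}-1$$

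are sharp. The crossing graph determines fdim(G) within a factor 5/4, and within no smaller constant factor.

**Theorem 3.** It is NP-hard to approximate fdim(G) within any constant below 1033/1028.

**Theorem 4.** In polynomial time one can embed G isometrically in Γ_f with f ≤ k + ω − 1. On median graphs, fdim can be approximated in polynomial time with additive error at most log₂ n − 1. It can also be approximated on median graphs within 1+ε in time n^{1/ε+O(1)}, for every ε > 0.

Theorem 4 also strengthens item 4. Classes that come from the same lattice coordinate do not cross, so ω ≤ ldim(G).

The 8/7-approximation for (1,2)-TSP [5] does not give Theorem 1. It would produce paths in Y, and Theorem 2 shows that even a Hamiltonian path of Y need not correspond to an embedding of dimension close to k.

## 2. Chains

A *chain*, called a coordinating path in [6], is a sequence of semicubes of distinct classes in which consecutive semicubes are disjoint. A pair of consecutive semicubes is a *link*. A *system* is a collection of chains in which every class occurs exactly once. A system with p chains has k − p links. Let p* be the least number of chains in a system.

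We use these results of [6, Theorem 3.3, Lemmas 4.6 and 4.7, Proposition 4.8].

**(F1)** fdim(G) = k + p* − 1.

**(F2)** All disjoint pairs of semicubes can be listed in O(k²n) time. A system with p chains yields an isometric embedding in Γ_{k+p−1} in O(kn) time.

**(F3)** An optimal embedding can be computed in O(2^k k² + k²n) time.

The embedding in (F2) lists the indicator functions of the semicubes chain by chain, with a constant zero between consecutive chains.

The classes of a chain form a path in Y, so q ≤ p*. Also k < n, since every coordinate changes along some edge of a spanning tree of G. We write A^c = V(G) ∖ A.

## 3. Proof of Theorem 1

The algorithm computes two maximum matchings. The first groups the classes into blocks of size at most two. The second selects edges so that all but at most q blocks have odd degree. We then show that a block of odd degree can be arranged to contain just one chain end.

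Contracting one matching and then computing another has been used for ordinary path covers, where it retains 2/3 of the optimal number of edges [1]. The parity condition and the choice of semicubes in Lemma 6 are the additional ingredients here.

### Blocks

Let M be a maximum matching of Y. The *blocks* are the pairs matched by M and the unmatched single classes. A cover of Y by q paths contains a matching that misses at most q vertices. Hence the number b of blocks satisfies

$$b=k-|M|\le\frac{k+q}{2}.\tag{1}$$

A *selection* is a multiset J of edges of Y, each joining two different blocks, such that every class is incident with at most two members of J. Contracting the blocks turns J into a multigraph J/M whose vertices are the blocks. Let ev(J) be the number of blocks of even degree in J/M, including those of degree zero.

**Lemma 5.** In O(k³) time one can find a selection J such that J/M is a forest and ev(J) ≤ q.

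*Proof.* We first show that some selection has ev(J) ≤ q, by the standard construction of a T-join in a tree. Take a cover of Y by q paths and contract the blocks. The resulting multigraph has at most q components. Choose a rooted spanning tree in each component.

Process the non-root blocks from the leaves upward. Select the edge from a block to its parent exactly when this makes the degree of the block odd. At the end, only roots can have even degree. All selected edges come from the path cover, so they form a selection.

Next we minimize ev(J) by a matching computation. Build a graph H with two *ports* for each class and one *spare vertex* for each block. For each block B, make its ports and its spare vertex a clique, of odd order 2|B|+1. For each edge ij of Y between different blocks, join both ports of i to both ports of j.

Given a selection J, represent its edges by disjoint edges between ports, and match as many of the remaining vertices as possible inside each clique. This leaves exactly ev(J) vertices of H unmatched.

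Conversely, in any matching of H, the edges between different cliques define a selection. Every block of even degree in that selection has an unmatched vertex in its clique. A maximum matching of H therefore gives a selection with ev(J) ≤ q.

Finally, while J/M has a cycle, delete the edges of that cycle. Two parallel edges count as a cycle. This preserves the parity of every degree.

The graph H has at most 3k vertices, so the matching computation [12] and the cycle deletions take O(k³) time. ∎

### From a selection to a system

**Lemma 6.** Given a selection J for which J/M is a forest, one can construct a system with at most (b + ev(J))/2 chains.

*Proof.* For each edge ij of J, fix a semicube of i and a semicube of j that are disjoint. Call them the *labels* of the two ends of the edge. Replacing labels by subsets preserves disjointness, which lets us treat the blocks independently.

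At each block of positive even degree, discard one incident edge end. Every block now has zero, one or three *kept* ends. A block consisting of one class has zero or one.

In each block B we will do three things:

- choose one semicube for each class of B;
- attach each kept end to a chosen semicube of B that is contained in its label;
- possibly link the two chosen semicubes, provided they are disjoint.

The *load* of a chosen semicube is the number of ends attached to it, plus one if it is linked inside its block. Every load will be at most 2. The total load in B will be 2|B| − 1 if B has a kept end, and 2|B| − 2 otherwise.

If |B| = 1, choose the label of the kept end and attach the end to it. If there is no kept end, choose either semicube.

Now let B = {u,v}, and let U and V be disjoint semicubes of u and v respectively. Then U ⊆ V^c and V ⊆ U^c. So each of the four possible labels U, U^c, V, V^c contains U or V.

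*Zero or one kept end.* Choose U and V and link them. Attach the kept end, if there is one, to whichever of U and V its label contains. The loads are (1,1) or, in some order, (2,1).

*Three kept ends.* By the definition of a selection and by symmetry, two ends are at u and one is at v. We use no link inside B.

- If the two ends at u have the same label, choose that label and the label of the end at v. Attach each end to its own label.
- Otherwise the two labels at u are U and U^c. Choose U and V. Attach the end labelled U to U, and the end labelled U^c to V. Attach the third end to whichever of U and V its label contains.

In both cases the loads are 2 and 1.

For each edge of J with both ends kept, now link the two semicubes to which its ends are attached. They are disjoint because they are subsets of the two labels.

We obtain a graph Z on the k chosen semicubes, of maximum degree at most 2. Each block contains at most one internal link, so a cycle of Z would give a nonempty closed trail in the forest J/M. Hence Z is a disjoint union of paths, and these paths form a system.

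Let z₀ be the number of blocks of degree zero, and z₁ the number of blocks of positive even degree. The total load is 2k − b − z₀. At most z₁ kept ends belong to edges whose other end was discarded. Therefore

$$2|E(Z)|\;\ge\;2k-b-z_0-z_1\;=\;2k-b-\mathrm{ev}(J).$$

The number of chains is k − |E(Z)| ≤ (b + ev(J))/2. ∎

### Completing the proof

By (1) and Lemmas 5 and 6, we obtain a system with

$$p\;\le\;\frac12\Bigl(\frac{k+q}{2}+q\Bigr)=\frac{k+3q}{4}$$

chains. By (F2) it gives an embedding with f = k + p − 1 ≤ (5k+3q)/4 − 1. The second inequality of Theorem 1 follows from q ≤ p* = fdim(G) − k + 1. The third follows from k ≤ fdim(G).

Listing the disjoint semicubes takes O(k²n) time. The two matchings and the construction in Lemma 6 take O(k³) time, and writing the embedding takes O(kn). Since k < n, the total is O(k²n). ∎

## 4. A construction, and the proof of Theorem 2

We need partial cubes with prescribed disjoint semicubes. The following construction is a truncated form of the known representation of median graphs by precedence and conflict relations [3].

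Let E be a finite set with a symmetric, irreflexive *conflict* relation. Give each e ∈ E a set R(e) ⊆ E ∖ {e} of at most three *prerequisites*. Assume that:

- an element that is a prerequisite has no prerequisites itself;
- each set S_e = {e} ∪ R(e) contains no conflicting pair.

Call S ⊆ E *valid* if it contains no conflicting pair and R(e) ⊆ S for all e ∈ S. Let G_E be the subgraph of the hypercube on E induced by the valid sets of size at most 8. It can be constructed in polynomial time. Let e¹ be the set of its vertices that contain e, and e⁰ the set of those that do not.

**Lemma 7.** G_E is a partial cube whose classes are the elements of E. For e ≠ f, the disjoint pairs of semicubes are exactly:

- e¹ and f⁰, where f ∈ R(e);
- e¹ and f¹, where S_e ∪ S_f contains a conflicting pair.

*Proof.* Let S and T be vertices. Delete the elements of S ∖ T from S one at a time, starting with those that have prerequisites. These first deletions remove no prerequisite of any element. After them, every remaining element that has prerequisites lies in S ∩ T, and so do its prerequisites. Hence every intermediate set is valid.

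Doing the same from T gives a path from S to T through S ∩ T of length |S △ T|. So G_E is isometric in the hypercube. Since ∅ and all S_e are vertices, no coordinate is constant. An isometric embedding with no constant coordinate has minimum dimension (see [6, §2]), so the classes are the elements of E.

The listed pairs are disjoint by the definition of validity. In all other cases, e⁰ ∩ f⁰ contains the vertex ∅, e¹ ∩ f⁰ contains S_e, and e¹ ∩ f¹ contains S_e ∪ S_f. ∎

**Proof of Theorem 2.** Let E = {1, …, 4r+1}. Let Y be the path 1, 2, …, 4r+1 together with the chords {4i−2, 4i} for 1 ≤ i ≤ r. Then q = 1.

For the first partial cube, use no prerequisites and let the conflicts be the edges of Y. By Lemma 7, the complement of its crossing graph is Y, and the semicubes e¹ in increasing order of e form a chain. Its Fibonacci dimension is 4r+1.

For the second, set R(4i) = {4i−1} for 1 ≤ i ≤ r. Let all pairs of consecutive integers other than {4i−1, 4i} conflict. By Lemma 7, the complement of the crossing graph is again Y.

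Consider any system of the second partial cube. A link between classes 4i−2 and 4i−1 must use (4i−1)¹. A link between 4i−1 and 4i must use (4i−1)⁰. So at most one of these two edges of Y is used.

There are three other edges of Y on {4i−3, …, 4i+1}. Using all three and one of the first two would give 4i−2 or 4i degree three. So at most three of these five edges are used.

These r groups of five edges partition E(Y). Every system therefore has at most 3r links, and so at least r+1 chains. By (F1) the Fibonacci dimension is at least 5r+1, and Theorem 1 gives equality. ∎

## 5. Proof of Theorem 3

The reduction in [6] never uses the choice between the two semicubes of a class. We use that choice to encode a Boolean variable by a single class.

### From formulas to partial cubes

Let F be a CNF formula with N variables and m clauses. Assume that each clause has at most three literals, on distinct variables, and that each variable occurs in at most six clauses. Let unsat(F) be the least number of clauses violated by an assignment.

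An assignment *serves* a set of clauses if each of them can be allotted to a variable whose value satisfies it, with at most two clauses allotted to each variable.

**Lemma 8.** Fix an integer g ≥ 1. In polynomial time one can construct from F a partial cube G with k ≤ N + 2m classes, and an integer L ≤ 2N + m + 6^{g+1}, such that:

(a) fdim(G) ≥ L + unsat(F);

(b) if some assignment serves all but s clauses, then fdim(G) ≤ L + s + k/g.

*Proof.* Start with the incidence graph of variables and clauses. We add new vertices, called *connectors*. While there are two clauses without connectors at distance greater than g in the current graph, add a connector adjacent to both.

When this stops, the clauses without connectors lie in a ball of radius g. The maximum degree is at most 6, so there are at most 6^{g+1} of them. Give each its own connector of degree one.

Every clause now has exactly one connector, and the number c of connectors satisfies 2c ≤ m + 6^{g+1}. Every cycle through a connector has length greater than g, as one sees by considering the last connector of the cycle to be added.

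Let E consist of the variables, clauses and connectors. The prerequisites of a clause are the variables negated in it. A clause conflicts with its unnegated variables and with its connector. There are no other prerequisites or conflicts. Put G = G_E, so that k = N + m + c, and put L = 2N + 2c − 1.

By Lemma 7, the disjoint pairs of semicubes of distinct classes are:

1. C¹ and x^a, where setting the variable x to a satisfies the clause C;
2. C¹ and P¹, where P is the connector of C;
3. C¹ and D¹, where the clauses C and D contain complementary literals.

Let λ be the largest number of links in a system. By (F1),

$$\mathrm{fdim}(G)=2k-\lambda-1=L+2m-\lambda.\tag{2}$$

(a) A system chooses one semicube x^a for each variable x, and so defines an assignment. Charge each link of type 1 or 2 to its clause. In a link of type 3, at least one of the two clauses is satisfied; charge the link to such a clause.

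Every clause receives at most two charges. A violated clause can be charged only for the link to its connector. Thus λ ≤ 2m − unsat(F), and (2) gives (a).

(b) Choose the semicubes x^a given by the assignment, and all semicubes C¹ and P¹. Link each clause to its connector, and each served clause to its allotted variable. This graph has maximum degree at most 2 and has 2m − s edges.

Each of its cycles contains a clause, and hence that clause's connector, so it has length greater than g. There are therefore at most k/g cycles. Deleting one edge from each gives λ ≥ 2m − s − k/g, and (2) gives (b). ∎

### Two cited results

We use two results of Chlebík and Chlebíková [7, Theorems 2 and 4], in the form stated in [11, Appendix A]. The first refines Håstad's theorem [9]. The second refines the wheel amplifiers of Berman and Karpinski [4].

**(H1)** Fix 0 < δ < 1/4 and any sufficiently large integer d. Consider systems of t linear equations modulo 2, with exactly three variables per equation and exactly d occurrences of each variable. It is NP-hard to distinguish these two cases:

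- *Yes:* some assignment violates at most δt equations.
- *No:* every assignment violates at least (1/2 − δ)t equations.

**(H2)** Fix ρ > 6.9. For arbitrarily large d there is a graph, called an *amplifier*, with at most ρd vertices. Of these, d are *contacts* and the rest are *checkers*. Its edges consist of disjoint cycles covering all vertices and a perfect matching on the checkers. In every 2-colouring of its vertices, the number of bichromatic edges is at least the smaller of the numbers of contacts of the two colours.

### The formula

Fix 6.9 < ρ ≤ 7 and 0 < δ < 1/24. Fix d ≥ 3/(2δ) for which (H1) and (H2) both hold. Take an instance of (H1), and call its 3t/d variables *unknowns*.

For each unknown take a copy of the amplifier, and identify its contacts with the occurrences of the unknown. Orient every cycle. For each equation, *split* one of its three contacts z into two consecutive vertices z → z′ on its cycle. We call z and z′ the two *copies* of that contact. An unsplit contact is its own only copy.

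Give every vertex a Boolean variable, with matched checkers sharing one variable. The formula F has two kinds of clauses.

- **Arc clauses.** For each cycle arc u → v, take the clause ¬u ∨ v. Omit it if u and v share a variable.
- **Equation clauses.** For an equation with contacts x, y, z, consider the four triples of values that violate it. For each, take the clause on x, y, z that is false exactly on that triple. Two of these clauses contain z and two contain ¬z. In one clause of each pair, replace z by z′.

Each variable occurs in at most six clauses. Counting gives

$$N\le 4t+\tfrac32(\rho-1)t,\qquad m\le(3\rho+5)t.$$

Consequently

$$2N+m\le(6\rho+10)t,\qquad N+2m\le65t.\tag{3}$$

**Lemma 9.** In the Yes case, some assignment serves all but at most 4δt clauses.

*Proof.* Take values of the unknowns that violate at most δt equations. Give all vertices of each amplifier the value of its unknown. Allot each arc clause to the head of its arc if this value is 1, and to the tail if it is 0. Each checker variable receives at most two clauses, and each copy of a contact receives at most one.

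Consider a satisfied equation. Its four violating triples differ from the current triple in x alone, in y alone, in z alone, or in all three positions. Allot the first clause to x and the second to y. The last two clauses contain the same true literal, on z in one clause and on z′ in the other. Allot them to z and z′ accordingly.

Every variable now has at most two clauses. Only the clauses of violated equations are unserved. ∎

**Lemma 10.** In the No case, unsat(F) ≥ (1/4 − δ)t.

*Proof.* Suppose an assignment violates w arc clauses and w′ equation clauses. Each directed cycle has equally many arcs from 1 to 0 as from 0 to 1. So exactly 2w arcs are bichromatic. Let c_X be the number of them in the amplifier of the unknown X.

Colour the original, unsplit amplifier of X as follows. Give each checker its assigned value, and give each contact the value of any one of its copies. No matching edge is bichromatic. Suppressing a vertex of a cycle does not increase the number of colour changes. So every colouring obtained in this way has at most c_X bichromatic edges.

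We now give X a value.

*Case 1: for some a ∈ {0,1}, more than d/2 contacts have all their copies equal to a.* Set X = a, and call the other contacts *deviant*. Every deviant contact can be coloured 1 − a. By (H2), there are at most c_X deviant contacts.

*Case 2: there is no such a.* Then the contacts whose copies disagree can be coloured so that exactly ⌊d/2⌋ contacts have colour 1. By (H2), d/2 ≤ c_X + 1/2. Give X a uniformly random value, independently of all other unknowns.

An equation containing a random unknown is violated with probability 1/2. The expected number of such violated equations is at most the sum of d/2 over the unknowns in Case 2. Any other violated equation has a deviant contact or a violated equation clause. So the expected number of violated equations is at most

$$w'+\sum_X\Bigl(c_X+\frac12\Bigr)=w'+2w+\frac{3t}{2d}\le2(w+w')+\delta t.$$

In the No case this expectation is at least (1/2 − δ)t. Hence w + w′ ≥ (1/4 − δ)t. ∎

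### The gap

Apply Lemma 8 with g = ⌈65/δ⌉. By (3), we have k/g ≤ δt and L ≤ (6ρ+10)t + O(1). Lemmas 9 and 10 give

$$\text{Yes:}\quad \mathrm{fdim}(G)\le L+5\delta t,\qquad\qquad \text{No:}\quad \mathrm{fdim}(G)\ge L+\bigl(\tfrac14-\delta\bigr)t.$$

The ratio of these two thresholds is at least

$$1+\frac{1/4-6\delta}{6\rho+10+5\delta+O(1/t)}.$$

Instances with bounded t can be solved directly, so we may assume that t is large. Taking δ small and ρ close to 6.9 brings this bound arbitrarily close to

$$1+\frac{1}{4\cdot 51.4}=\frac{1033}{1028}.$$

This proves Theorem 3. ∎

## 6. Proof of Theorem 4

The next lemma is an analogue, for chains, of the Gallai–Milgram bound on path covers [8].

**Lemma 11.** In polynomial time one can find a system in which the classes of the last semicubes of the chains cross pairwise.

*Proof.* Start with k chains of one semicube each. Suppose that two chains (P, A) and (Q, B) end in semicubes A and B whose classes do not cross. Here P and Q are possibly empty sequences. Write Q^rev for Q reversed.

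After exchanging the roles of the two chains if necessary, one of the following cases applies.

1. A ∩ B = ∅. Replace the two chains by (P, A, B, Q^rev).
2. A^c ∩ B^c = ∅. Then B^c ⊆ A and A^c ⊆ B. Replace the two chains by (P, B^c, A^c, Q^rev).
3. A ⊆ B and Q is empty. Replace the two chains by (P, A, B^c).
4. A ⊆ B and Q is nonempty. Replace the two chains by (P, A, Q^rev) and (B).

Each replacement gives a system, and the first three reduce the number of chains.

Let Φ be the total size of the semicubes that lie in chains with at least two members. In case 4, the number of chains is unchanged and Φ decreases by at least |B| − |A|. This difference is positive: an edge of G leaving A changes only the coordinate of A, so A ≠ B.

Since 0 ≤ Φ ≤ kn, the process stops after O(k²n) replacements. ∎

Let p be the number of chains given by Lemma 11. Then p ≤ ω, and (F2) proves the first statement of Theorem 4.

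Now let G be a median graph. Its vertex set is closed under the coordinatewise majority of three vertices. This implies the standard Helly property: pairwise intersecting semicubes A₁, …, A_j have a common vertex. Indeed, for j ≥ 3, choose by induction vertices v₁, v₂, v₃ such that v_i lies in all these semicubes except possibly A_i. Their majority lies in all of them.

Apply this to the p pairwise crossing classes of Lemma 11. Each of the 2^p ways to choose one semicube from each class has a common vertex, and different choices give different vertices. Hence 2^p ≤ n, and the embedding has dimension

$$k+p-1\le\mathrm{fdim}(G)+\log_2 n-1.$$

For the approximation scheme we use the dichotomy that [6] applies to simplex graphs. If p ≤ εk, this embedding has dimension at most (1+ε)k ≤ (1+ε) fdim(G). Otherwise 2^k < 2^{p/ε} ≤ n^{1/ε}, and (F3) computes an optimal embedding in time n^{1/ε+O(1)}. ∎

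The exact approximation threshold for general partial cubes remains open. Unless P = NP, it lies between 1033/1028 and 5/4. By Theorem 2, an algorithm with ratio below 5/4 must use more information than the crossing graph.
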